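\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Averages of periodic functions along geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
 \maketitle

\begin{abstract}
We prove that for every real number $\theta>1$, the averages of
$f(\theta^kx)$ converge almost everywhere if the $n$-th Fourier tail of the
periodic function $f$ has $L^2$-norm $O((\log\log\log n)^{-c})$ with $c>1$.
Erd\H{o}s proposed a condition of this form for lacunary sequences, where it
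is now known to be insufficient in general. Answering another question of
Erd\H{o}s, we show that Raikov's theorem fails along
$(\lfloor\theta^k\rfloor)_{k\ge0}$ for every non-integer $\theta>1$.
\end{abstract}

\section{Introduction}
Let $f$ be an integrable function on $\T=\R/\Z$. Raikov \cite{Raikov} proved
that for every integer $\theta\ge2$,
\begin{equation}\label{eq:RR}
A_Nf(x):=\frac1N\sum_{k=0}^{N-1}f(\theta^kx)\longrightarrow\int_0^1f
\quad\text{for almost every }x\in\R,
\end{equation}
and Riesz \cite{Riesz} recognized this as a case of the ergodic theorem. Kac,
Salem, and Zygmund \cite{KSZ} asked whether \eqref{eq:RR} persists when
$\theta>1$ is not an integer. For $f\in L^2(\T)$, Bourgain
\cite{Bourgain-alg} proved that it does when $\theta$ is algebraic, and Rio
\cite{Rio} proved that it does for all $\theta$ outside a null set depending
on~$f$.

For a given transcendental $\theta$, the criteria for $f\in L^2(\T)$ of which
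we are aware use only the lacunarity of $(\theta^k)_{k\ge0}$. They require
some decay of
\[
E_n(f):=\Bigl(\sum_{|m|>n}|\hat f(m)|^2\Bigr)^{1/2}.
\]
Kac, Salem, and Zygmund assumed decay like a power of $\log n$. For lacunary
sequences of integers, the hypothesis was weakened to
$E_n(f)=O((\log\log n)^{-c})$, with $c>1$ by Erd\H{o}s \cite{Erdos49} and
with $c>1/2$ by Matsuyama \cite{Matsuyama}. Erd\H{o}s raised two further
questions (\cite{Erdos64}, see also \cite[Problem 996]{Bloom}). Is decay like
a power of $\log\log\log n$ enough? Does Raikov's theorem hold with
$\lfloor\theta^k\rfloor$ in place of $\theta^k$? Recently Ho
\cite[Theorem~1.1]{Ho} constructed a lacunary sequence for which even
$E_n(f)=O((\log\log n)^{-1/2})$ is not enough, so that lacunarity alone
cannot lead to a third logarithm. We show that the first question
nevertheless has a positive answer for all geometric progressions, and we
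settle the second question for all~$\theta$.

\begin{theorem}\label{t:1}
Let $\theta>1$ be a real number and let $f\in L^2(\T)$. Assume that
\begin{equation}\label{eq:hyp}
\sum_{|m|>16}|\hat f(m)|^2(\log\log\log|m|)^2<\infty.
\end{equation}
Then \eqref{eq:RR} holds. In particular, \eqref{eq:RR} holds if
$E_n(f)=O((\log\log\log n)^{-c})$ for some $c>1$.
\end{theorem}

We do not know whether \eqref{eq:hyp} can be dropped for transcendental
$\theta$. Without it, our method gives the following bounds.

\begin{theorem}\label{t:2}
There is an absolute constant $C$ such that for all $\theta>1$,
$f\in L^2(\T)$, and $M\ge16$, we have
\begin{equation}\label{eq:max}
\Bigl(\int_0^1\max_{N\le M}|A_Nf(x)|^2\,dx\Bigr)^{1/2}
\le C\|f\|_2\log\log M.
\end{equation}
Moreover, $A_Nf(x)=o(\log\log N)$ for almost every $x$.
\end{theorem}

By comparison, along a general lacunary sequence the averages of a function
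in $L^2(\T)$ can exceed $(\log N)^{1/2-\varepsilon}$ infinitely often almost
everywhere \cite[Theorem~1.2]{Ho}. Our last theorem shows that the situation
changes when the progression is rounded. We write $|E|$ for the measure of
$E\subseteq\T$ and $\{y\}$ for $y-\lfloor y\rfloor$.

\begin{theorem}\label{t:3}
Let $\theta>1$ be a real number that is not an integer. Then there exists a
measurable set $E\subseteq\T$ such that the averages
\begin{equation}\label{eq:floor}
\frac1N\sum_{k=0}^{N-1}\one_E(\lfloor\theta^k\rfloor x)
\end{equation}
diverge for almost every $x$. Moreover, if
\begin{equation}\label{eq:nondeg}
\liminf_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\{\theta^k\}>0,
\end{equation}
then $E$ can be chosen so that $E_n(\one_E)=O((\log\log n)^{-1/2})$.
\end{theorem}

The exponent $1/2$ cannot be increased, by Matsuyama's theorem. Condition
\eqref{eq:nondeg} holds for the golden ratio and, by Koksma's theorem
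\cite{Koksma}, for almost every $\theta$. For all such $\theta$, the triple
logarithm is thus sufficient along $\theta^k$ and insufficient along
$\lfloor\theta^k\rfloor$. The closest earlier result is due to Guo and Zhang
\cite{GZ}, who proved the failure of almost everywhere convergence for
bounded functions along perturbed powers of an integer, such as $2^k+1$.

The obstacle to \eqref{eq:RR} is that the sequence $(f(\theta^kx))_{k\ge0}$
is not stationary. Our main observation is that its correlations with respect
to a Gaussian measure decrease under the shift, once we add to them the
correlations of the function with Fourier coefficients $|\hat f(m)|$. This
one-sided property suffices to make the Abel means behave in $L^2$ like the
tails of an orthogonal series. Related one-sided conditions occur in
nonlinear ergodic theory \cite{Wittmann}. We then apply the chaining argument
of Rademacher and Menshov, as Gaposhkin \cite{Gaposhkin} did for weakly
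stationary sequences.

The proof of Theorem \ref{t:3} builds on the fact that a flow sampled at
times $k+o(1)$ can have divergent averages, which goes back to Bourgain
\cite{Bourgain-entropy} and to Bergelson, Boshernitzan, and Bourgain
\cite{BBB}. It also uses the passage from actions of the multiplicative
semigroup of positive integers to dilations of $\T$, as in the work of
Marstrand \cite{Marstrand} and of Quas and Wierdl \cite{QW}. We give a direct
construction, because the sharp exponent requires quantitative control of
both steps.

\section{Proof of Theorem \ref{t:2}}

We begin with an inequality in Hilbert space.

\begin{lemma}\label{l:Hilbert}
Let $(u_k)_{k\ge0}$ be a bounded sequence in a real Hilbert space such that
\begin{equation}\label{eq:mono}
\langle u_{k+1},u_{l+1}\rangle\le\langle u_k,u_l\rangle
\end{equation}
for all $k,l\ge0$. Let $v_r=(1-r)\sum_{k\ge0}r^ku_k$. Then, for
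$0\le r<s<1$, we have
\[
\|v_r-v_s\|^2\le\frac{s-r}{1-rs}\bigl(\|v_r\|^2-\|v_s\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $U_r=\sum_{k\ge0}r^ku_k$ and $c_k=s^{k+1}-r^{k+1}$. Since $c_k\ge0$,
\eqref{eq:mono} gives
\[
\|U_s-U_r\|^2=\Bigl\|\sum_{k\ge0}c_ku_{k+1}\Bigr\|^2
\le\Bigl\|\sum_{k\ge0}c_ku_k\Bigr\|^2=\|sU_s-rU_r\|^2.
\]
Expanding both sides, we get
\[
(1-r^2)\|U_r\|^2+(1-s^2)\|U_s\|^2\le2(1-rs)\langle U_r,U_s\rangle.
\]
With $\alpha=(1+r)/(1-r)$ and $\beta=(1+s)/(1-s)$, this reads
\[
\alpha\|v_r\|^2+\beta\|v_s\|^2\le(\alpha+\beta)\langle v_r,v_s\rangle.
\]
Hence
$(\alpha+\beta)\|v_r-v_s\|^2\le(\beta-\alpha)(\|v_r\|^2-\|v_s\|^2)$. It
remains to note that $(\beta-\alpha)/(\alpha+\beta)=(s-r)/(1-rs)$.
\end{proof}

Let $\gamma$ be the probability measure $e^{-\pi x^2}dx$ on $\R$ and let
$\|\cdot\|_\gamma$ denote the norm of $L^2(\gamma)$. We have
$\int e^{2\pi i\xi x}\,d\gamma(x)=e^{-\pi\xi^2}$. For $\lambda\ge1$, the
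image of $\gamma$ under $x\mapsto\lambda x\bmod1$ therefore has density
\[
\sum_{m\in\Z}e^{-\pi\lambda^2m^2}e^{2\pi imy}\le\sum_{m\in\Z}e^{-\pi m^2}<2.
\]
Thus, for $h\in L^2(\T)$ and $k\ge0$,
\begin{equation}\label{eq:bdd}
\|h(\theta^k\cdot)\|_\gamma^2\le2\|h\|_2^2.
\end{equation}
We consider the Abel means
\[
B_rh(x)=(1-r)\sum_{k\ge0}r^kh(\theta^kx),\qquad0\le r<1.
\]
By \eqref{eq:bdd}, $\|B_rh\|_\gamma^2\le2\|h\|_2^2$. Moreover, for almost
every $x$, the series converges absolutely for all $r<1$, so that $B_rh(x)$
is continuous in~$r$.

For a real-valued $f\in L^2(\T)$, let $f^\#\in L^2(\T)$ be the real-valued
function with Fourier coefficients $|\hat f(m)|$, and put
\[
\Phi(r)=\|B_rf\|_\gamma^2+\|B_rf^\#\|_\gamma^2\le4\|f\|_2^2.
\]

\begin{prop}\label{p:Abel}
For $0\le r<s<1$, we have
\[
\|B_rf-B_sf\|_\gamma^2\le\frac{s-r}{1-rs}\bigl(\Phi(r)-\Phi(s)\bigr).
\]
In particular, $\Phi$ is non-increasing.
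\end{prop}

\begin{proof}
By Lemma \ref{l:Hilbert}, it suffices to check \eqref{eq:mono} for the
vectors
\[
u_k=\bigl(f(\theta^k\cdot),f^\#(\theta^k\cdot)\bigr)
\in L^2(\gamma)\oplus L^2(\gamma).
\]
By \eqref{eq:bdd}, we may replace $f$ and $f^\#$ by partial sums of their
Fourier series. Then $\langle u_k,u_l\rangle$ is the finite sum
\[
\sum_{m,n}\Bigl(\operatorname{Re}\bigl(\hat f(m)\overline{\hat f(n)}\bigr)
+|\hat f(m)||\hat f(n)|\Bigr)e^{-\pi(m\theta^k-n\theta^l)^2}.
\]
The coefficient of each exponential is non-negative. Replacing $(k,l)$ by
$(k+1,l+1)$ multiplies $(m\theta^k-n\theta^l)^2$ by $\theta^2>1$, so no term
increases.
\end{proof}

For real $t\ge0$, let $r(t)=1-2^{-t}$, $Y_t=B_{r(t)}f$, and
$\Psi(t)=\Phi(r(t))$.

\begin{lemma}\label{l:chain}
Let $a\ge0$ be a real number and let $p\ge0$ be an integer. Then
\[
\Bigl\|\sup_{a\le t\le a+2^p}|Y_t-Y_a|\Bigr\|_\gamma
\le(p+4)\bigl(\Psi(a)-\Psi(a+2^p)\bigr)^{1/2}.
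\]
\end{lemma}

\begin{proof}
Let $t<t'$, $r=r(t)$, and $s=r(t')$. Since
$(s-r)/(1-rs)\le(s-r)/(1-r)=1-2^{t-t'}$, Proposition \ref{p:Abel} gives
\[
\|Y_t-Y_{t'}\|_\gamma^2\le\min(1,t'-t)\bigl(\Psi(t)-\Psi(t')\bigr).
\]
For $d\ge0$, divide $[a,a+2^p]$ into $2^d$ intervals $[t,t']$ of equal length
and let $M_d$ be the maximum of $|Y_t-Y_{t'}|$ over these intervals. Bounding
$M_d^2$ by the sum of the squares, we get
\[
\|M_d\|_\gamma^2\le\min(1,2^{p-d})\bigl(\Psi(a)-\Psi(a+2^p)\bigr).
\]
If $t$ is a point of one of these subdivisions, then $[a,t]$ is a union of
non-overlapping intervals, at most one from each subdivision. Thus
$|Y_t-Y_a|\le\sum_{d\ge0}M_d$. By continuity, this holds almost everywhere
for all $t\in[a,a+2^p]$. The lemma follows, because
$\sum_{d\ge0}\min(1,2^{(p-d)/2})<p+4$.
\end{proof}

Let $Y_p^*=\sup_{2^p\le t\le2^{p+1}}|Y_t|$. Since
$\|Y_t\|_\gamma^2\le\Psi(t)$, Lemma \ref{l:chain} implies
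\begin{equation}\label{eq:block}
\|Y_p^*\|_\gamma^2\le2\Psi(2^p)
+2(p+4)^2\bigl(\Psi(2^p)-\Psi(2^{p+1})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:2}]
Replacing $f$ by $|f|$, we may assume that $f\ge0$. Since $(1-1/N)^k\ge1/e$
for $0\le k<N$, we have
\begin{equation}\label{eq:dom}
A_Nf\le eB_{1-1/N}f=eY_{\log_2N}.
\end{equation}
Lemma \ref{l:chain} with $a=0$ and $p=\lceil\log_2\log_2M\rceil$ then gives
\[
\Bigl\|\max_{N\le M}A_Nf\Bigr\|_\gamma\le e(p+5)\Psi(0)^{1/2}
\le2e(p+5)\|f\|_2.
\]
This proves \eqref{eq:max}, as the density of $\gamma$ is at least $e^{-\pi}$
on $[0,1]$. By \eqref{eq:block}, the series
$\sum_p\|Y_p^*\|_\gamma^2/(p+4)^2$ converges. Hence $Y_p^*=o(p)$ almost
everywhere, and the last assertion follows from \eqref{eq:dom}.
\end{proof}

\section{Proof of Theorem \ref{t:1}}

In this section, implied constants depend only on $\theta$. We bound $\Phi$
by an almost orthogonality argument of the kind used in \cite{KSZ}.

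\begin{lemma}\label{l:decay}
Let $f\in L^2(\T)$ be real-valued with $\int_0^1f=0$. Then, for $n\ge1$ and
$0\le r<1$,
\[
\Phi(r)\ll(1-r)\log(2n)\|f\|_2^2+E_n(f)^2.
\]
\end{lemma}

\begin{proof}
Let $h$ be the $n$-th partial sum of the Fourier series of $f$ or of $f^\#$,
and let $c_{k,l}=\int h(\theta^kx)h(\theta^lx)\,d\gamma(x)$. By
\eqref{eq:bdd}, $|c_{k,l}|\le2\|f\|_2^2$. Let $q\ll\log(2n)$ be the least
integer with $\theta^q\ge2n$. If $l\ge k+q$ and $1\le|m|,|m'|\le n$, then
$|m\theta^k-m'\theta^l|\ge\theta^l/2$. Since
$(\sum_m|\hat h(m)|)^2\le2n\|f\|_2^2$, it follows that
\[
|c_{k,l}|\le\theta^le^{-\pi\theta^{2l}/4}\|f\|_2^2\qquad(l\ge k+q).
\]
The sum of these bounds over all such pairs $(k,l)$ is $O(\|f\|_2^2)$. Thus
\[
\|B_rh\|_\gamma^2\ll(1-r)^2\Bigl(1+\sum_{|k-l|<q}r^{k+l}\Bigr)\|f\|_2^2
\ll(1-r)q\|f\|_2^2.
\]
The remainder $f-h$ or $f^\#-h$ has norm $E_n(f)$, and we apply
\eqref{eq:bdd} to it.
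\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $m_p=2^{2^{2^p}}$. For large $|m|$, the sum of the integers $p\ge1$ with
$m_p<|m|$ is of order $(\log\log\log|m|)^2$. Thus \eqref{eq:hyp} is
equivalent to
\begin{equation}\label{eq:hyp2}
\sum_{p\ge1}pE_{m_p}(f)^2<\infty.
\end{equation}
This condition holds if $E_n(f)$ is at most a constant times
$(\log\log\log n)^{-c}$ with $c>1$.

We first reduce to the case $f\ge0$. Taking real and imaginary parts, we may
assume that $f$ is real-valued. Let $h$ be the $m$-th partial sum of its
Fourier series. Then $|h|$ is absolutely continuous, and its derivative has
norm $\|h'\|_2\le2\pi m\|f\|_2$. Hence
\[
E_n(|f|)\le\bigl\||f|-|h|\bigr\|_2+E_n(|h|)\le E_m(f)+\frac mn\|f\|_2.
\]
Taking $m=m_{p-1}$ and $n=m_p$, we see that $|f|$ satisfies \eqref{eq:hyp2}.
So do the positive and negative parts $(|f|\pm f)/2$.

Now let $f\ge0$ satisfy \eqref{eq:hyp2}, and define $\Psi$ and $Y_p^*$ using
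$f-\int_0^1f$ in place of $f$. Lemma \ref{l:decay} with $r=r(2^{p+1})$ and
$n=m_p$ gives
\[
\Psi(2^{p+1})\ll2^{-2^p}\|f\|_2^2+E_{m_p}(f)^2.
\]
Thus $\sum_pp\Psi(2^p)<\infty$. By \eqref{eq:block} and summation by parts,
$\sum_p\|Y_p^*\|_\gamma^2<\infty$, so that $Y_p^*\to0$ almost everywhere. In
other words, for almost every $x$,
\[
\lim_{r\to1^-}(1-r)\sum_{k\ge0}r^kf(\theta^kx)=\int_0^1f.
\]
As $f(\theta^kx)\ge0$, the Tauberian theorem of Hardy and Littlewood
\cite[Chapter~VII]{Hardy} shows that the Ces\`aro means $A_Nf(x)$ have the
same limit.
\end{proof}

\section{Proof of Theorem \ref{t:3}}

Let $n_k=\lfloor\theta^k\rfloor$ and $\delta_k=k-\log_\theta n_k$. Since
$n_k\ge\theta^k/2$, we have
\begin{equation}\label{eq:delta}
\{\theta^k\}\theta^{-k}\le\delta_k\log\theta\le2\{\theta^k\}\theta^{-k}.
\end{equation}
We write $|y|_\T$ for the distance from $y$ to $\Z$, and we fix $\eta=1/48$.

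\begin{lemma}\label{l:char}
There exist $c>0$, integers $0<N_1<N_2<\cdots$, integers $t_1,t_2,\dots$, and
sets $K_j\subseteq\{0,\dots,N_j-1\}$ with $\#K_j\ge cN_j$ such that, for all
$j\ge1$ and $k\in K_j$,
\begin{equation}\label{eq:char}
|t_j\delta_k|_\T\ge\eta,\qquad
|t_i\delta_k|_\T\le2^{-|i-j|}\eta\quad(i\neq j).
\end{equation}
If \eqref{eq:nondeg} holds, then we can take $N_j=R^j$ for some integer $R$.
\end{lemma}

\begin{proof}
We proceed by induction on $j$. Given $t_i$ and $K_i$ for $i<j$, let
\[
\Lambda_j=\{t\in\Z:|t\delta_k|_\T\le2^{i-j}\eta
\text{ for all $i<j$ and $k\in K_i$}\}.
\]
We will choose $t_j$ in $\Lambda_j$, and $K_j$ in a set $I_j$ satisfying
\begin{equation}\label{eq:later}
|t_i|\delta_k\le2^{i-j}\eta\qquad(i<j,\ k\in I_j).
\end{equation}
These two requirements give the second inequality in \eqref{eq:char}.

The set $\Lambda_j$ is the set of return times of a rotation of a torus to a
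neighborhood of the origin, so it has bounded gaps. Let $G$ be such that
every real number is within $G$ of $\Lambda_j$. Since $\delta_k\to0$, we can
choose a multiple $N_j$ of $4$, larger than the previous $N_i$, such that
$G\delta_k\le\eta$ and \eqref{eq:later} hold on
\[
I_j=\{k:N_j/2\le k<N_j,\ \delta_k\neq0\}.
\]
If $k\ge1$ and $\theta^k,\theta^{k+1}\in\Z$, then $\theta$ is a rational
algebraic integer, contrary to our assumption. Thus $\#I_j\ge N_j/4$. The
proportion of $k\in I_j$ with $|\tau\delta_k|_\T\ge1/4$, averaged over
$\tau\in[0,T]$, tends to $1/2$ as $T\to\infty$. Choose $\tau$ for which it is
at least $1/3$, let $K_j$ be the set of these $k$, and choose
$t_j\in\Lambda_j$ within $G$ of $\tau$. Then
$|t_j\delta_k|_\T\ge1/4-\eta\ge\eta$ on $K_j$. This proves the first
assertion with $c=1/12$.

Now assume \eqref{eq:nondeg}. Fix $\kappa>0$ such that
$\sum_{k<N}\{\theta^k\}\ge4\kappa N$ for all large $N$. For large $N$, there
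are then at least $\kappa N$ integers $k\in[\kappa N,N)$ with
$\{\theta^k\}\ge\kappa$. Fix an integer $q\ge1$ with
$\kappa\theta^q\ge4/\eta$. Let $R\ge18q/\kappa$ be a large integer and let
$N_j=R^j$ for $j\ge0$. For $j\ge1$, we can choose a set
$I_j\subseteq[\kappa N_j,N_j)$ of integers congruent modulo $q$, with
$\#I_j\ge\kappa N_j/q$ and $\{\theta^k\}\ge\kappa$ on $I_j$. Let
$T_j=\lceil\kappa^{-1}\theta^{N_j}\log\theta\rceil$. By \eqref{eq:delta}, for
$k,k'\in I_j$ with $k<k'$, we have $\delta_k/\delta_{k'}\ge2/\eta$. Again by
\eqref{eq:delta}, if $R$ is large enough, then for all $j\ge1$ and
$k\in I_j$,
\[
1/T_j\le\delta_k\le\eta,\qquad T_i\delta_k\le2^{i-j}\eta\quad(1\le i<j).
\]
We will take $0\le t_j<T_j$ for all $j$, so that \eqref{eq:later} holds.

For $i<j$ and $k\in K_i$, divide $\T$ into $48\cdot2^{j-i}$ equal arcs, and
classify the integers $t\in[0,T_j)$ according to the arcs containing the
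points $t\delta_k$. The number of classes is at most
\[
\prod_{1\le i<j}(48\cdot2^{j-i})^{N_i}\le2^{16N_{j-1}}.
\]
Subtracting from a largest class its least element, we get
\begin{equation}\label{eq:Bohr}
\#(\Lambda_j\cap[0,T_j))\ge2^{-16N_{j-1}}T_j.
\end{equation}

Next let $d_1<\dots<d_m$ be some of the numbers $\delta_k$, $k\in I_j$. The
set $\{t\in\R:|td|_\T<\eta\}$ consists of intervals of length $2\eta/d$, and
an interval of length $\ell$ meets at most $\ell d+2$ of them. Hence the
number of integers $t\in[0,T_j)$ with $|td_a|_\T<\eta$ for $1\le a\le m$ is
at most
\[
(T_jd_1+2)\Bigl(\frac{2\eta}{d_m}+1\Bigr)
\prod_{a=1}^{m-1}\Bigl(\frac{2\eta d_{a+1}}{d_a}+2\Bigr)
\le3T_j(3\eta)^m=3T_j16^{-m}.
\]
Summing over the subsets of $I_j$ with at least $\#I_j/2$ elements, we see
that at most $3T_j2^{-\#I_j}$ integers $t\in[0,T_j)$ satisfy
$|t\delta_k|_\T<\eta$ for at least half of the $k\in I_j$. Since
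$\#I_j\ge18N_{j-1}$, this number is smaller than the right-hand side of
\eqref{eq:Bohr}. Thus there exists $t_j\in\Lambda_j\cap[0,T_j)$ such that
$K_j=\{k\in I_j:|t_j\delta_k|_\T\ge\eta\}$ has at least $\kappa N_j/(2q)$
elements.
\end{proof}

We fix data as in Lemma \ref{l:char}, with $N_j=R^j$ if \eqref{eq:nondeg}
holds. The next lemma produces a set of measure about $1/L$ that serves $L$
of the scales $N_j$ at once.

\begin{lemma}\label{l:random}
Let $L$ be a sufficiently large integer and let $N=N_{2L}$. There exist a set
$D_L\subseteq\T$ with $|D_L|\le1/L$ and a random set $G_L\subseteq\T$ with
the following properties.
\begin{itemize}
\item[(a)] The set $G_L$ is a union of at most $L^3\theta^{4N^3}$ arcs.
\item[(b)] The probability that $|G_L|>2/L$ is at most $1/L$.
\item[(c)] For each $x\notin D_L$, with probability at least $\eta/2$ there
exists $j\in[L,2L)$ such that $n_kx\in G_L$ for at least half of the
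$k\in K_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=\{L,\dots,2L-1\}$ and let $A=[0,\eta)\subseteq\T$. For a positive
integer $m$, let $\chi(m)=(t_j\log_\theta m)_{j\in J}\in\T^J$. Then
$\chi(mm')=\chi(m)+\chi(m')$ and $\chi(n_k)=(-t_j\delta_k)_{j\in J}$. On
$\T^J\times\Z/L\Z$, equipped with the uniform probability measure, consider
\[
\sigma(z,u)=u+\sum_{j\in J}j\one_A(z_j)\in\Z/L\Z,\qquad
X_j=\{(z,u):z_j\in A,\ \sigma(z,u)=j\}.
\]
The sets $X_j$, $j\in J$, are disjoint and each has measure $\eta/L$.
Conditionally on $X_j$, the coordinates $z_i$, $i\neq j$, are uniform. Let
$k\in K_j$. By \eqref{eq:char}, adding $\chi(n_k)$ to $z$ moves $z_j$ out of
$A$, and the conditional probability that it changes $\one_A(z_i)$ for some
$i\neq j$ is at most $2\sum_{i\neq j}|t_i\delta_k|_\T\le4\eta$. Thus
\begin{equation}\label{eq:model}
\Pr\bigl(\sigma(z+\chi(n_k),u)\neq0\bigm|(z,u)\in X_j\bigr)\le1/12
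\qquad(k\in K_j).
\end{equation}

We now transfer this to $\T$. Let $F_h$ be the set of products of at most $h$
factors taken from $n_0,\dots,n_{N-1}$, repetitions being allowed. Since
$\#F_h\le(h+1)^N$ and $N$ is large, there exists $h<N^2$ with
$\#F_{h+1}\le\frac{13}{12}\#F_h$. Let $F=F_h$ and $F'=F_{h+1}$. The elements
of $F'$ are positive integers not exceeding $\theta^{N^3}$. For $k<N$, both
$F$ and $n_kF$ are contained in $F'$, so that
\begin{equation}\label{eq:Folner}
\#(F\cap n_kF)\ge2\#F-\#F'\ge\tfrac{11}{13}\#F'.
\end{equation}

Divide $\T$ into $Q=L^3(\#F')^2$ equal half-open arcs. Attach to these arcs
independent labels $(w,z,u)$, uniformly distributed in
$[0,1]\times\T^J\times\Z/L\Z$, and let $(w(y),z(y),u(y))$ be the label of the
arc containing $y$. For $x\in\T$, let $m(x)$ be the least $m\in F$ minimizing
$w(mx)$, and put
\begin{gather*}
Z(x)=z(m(x)x)-\chi(m(x)),\qquad U(x)=u(m(x)x),\\
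G_L=\{x\in\T:\sigma(Z(x),U(x))=0\}.
\end{gather*}
Whether $x\in G_L$ depends only on the arcs containing the points $mx$,
$m\in F$. Thus $G_L$ is a union of at most $Q\sum_{m\in F}m$ arcs, which
proves (a).

For each $x$, the pair $(Z(x),U(x))$ is uniformly distributed and independent
of the labels $w$. In particular, the expectation of $|G_L|$ is $1/L$. The
events $x\in G_L$ and $x'\in G_L$ are independent unless $mx$ and $m'x'$ lie
in the same arc for some $m,m'\in F$. The set of such pairs $(x,x')$ has
measure at most $(\#F)^2/Q\le L^{-3}$. Hence the variance of $|G_L|$ is at
most $L^{-3}$, and (b) follows from Chebyshev's inequality.

Let $D_L$ be the set of $x$ such that $mx$ and $m'x$ lie in the same arc for
some $m<m'$ in $F'$. This implies $|(m'-m)x|_\T\le1/Q$, so that
$|D_L|\le(\#F')^2/Q\le1/L$. Fix $x\notin D_L$. The element $m^*$ of $F'$
minimizing $w(mx)$ is almost surely unique and is uniformly distributed in
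$F'$. If $m^*\in F\cap n_kF$, then $m(x)=m^*$ and $m(n_kx)=m^*/n_k$, and
consequently
\[
Z(n_kx)=Z(x)+\chi(n_k),\qquad U(n_kx)=U(x).
\]
Note that $m^*$ is independent of $(Z(x),U(x))$. Condition on
$(Z(x),U(x))\in X_j$. By \eqref{eq:model} and \eqref{eq:Folner}, each
$k\in K_j$ satisfies $n_kx\notin G_L$ with probability at most
$1/12+2/13<1/4$. By Markov's inequality, with probability at least $1/2$, we
have $n_kx\in G_L$ for at least half of the $k\in K_j$. Since the sets $X_j$
are disjoint and have total measure $\eta$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $L$ run through the large powers of $2$ and choose the sets $G_L$
independently. Almost every $x$ lies in only finitely many $D_L$. For each
such $x$, by the second Borel--Cantelli lemma, the event in Lemma
\ref{l:random}(c) almost surely occurs for infinitely many $L$. By Lemma
\ref{l:random}(b), almost surely $|G_L|\le2/L$ for all large $L$. By Fubini's
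theorem, we can fix the sets $G_L$ so that the latter property holds and the
former holds for almost every $x$.

Let $E=\bigcup_{L\ge L_0}G_L$, where $L_0$ is so large that $|E|<c/2$. For
almost every $x$, the upper limit of \eqref{eq:floor} is at least $c/2$. On
the other hand, the integers $n_k$ are distinct for large $k$. Hence
$N^{-1}\sum_{k<N}f(n_k\cdot)$ tends to $\int_0^1f$ in $L^2(\T)$ for every
trigonometric polynomial $f$, and by density for every $f\in L^2(\T)$. A
subsequence of \eqref{eq:floor} therefore tends to $|E|<c/2$ almost
everywhere. This proves the first assertion.

Finally, assume \eqref{eq:nondeg}. Since $N_{2L}=R^{2L}$, Lemma
\ref{l:random}(a) shows that $H_L=\bigcup_{L_0\le L'\le L}G_{L'}$ is a
disjoint union of at most $V_L=\exp(\exp(C_1L))$ arcs, where $C_1$ does not
depend on $L$. The $m$-th Fourier coefficient of $\one_{H_L}$ has modulus at
most $V_L/(\pi|m|)$ for $m\neq0$, so that $E_n(\one_{H_L})\le V_Ln^{-1/2}$.
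For large $n$, choose the power $L$ of $2$ with $V_L\le n^{1/4}<V_{2L}$. Then
$\log\log n=O(L)$ and
\[
E_n(\one_E)\le E_n(\one_{H_L})+|E\setminus H_L|^{1/2}
\le n^{-1/4}+(2/L)^{1/2}=O((\log\log n)^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
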